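# PDL is the bisimulation-invariant fragment of monadic transitive closure logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a formula of first-order logic with monadic transitive closure is invariant under bisimulation if and only if it is equivalent to a formula of propositional dynamic logic (PDL). Likewise, its bisimulation-safe relations are exactly the PDL programs. Both results follow from a decidable dichotomy. Every formula of the continuous modal μ-calculus is either definable in PDL, or is PTime-complete and undefinable in transitive closure logic of any arity.

## 1. Introduction

We consider Kripke structures with finitely many propositions and actions. PDL includes tests. FO(TC) is first-order logic with transitive closure operators of any arity, with parameters and unrestricted negation. FO(TC¹) allows only transitive closures of binary relations on states. The standard translation embeds PDL in FO(TC¹).

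### Previous results

Modal logic is the bisimulation-invariant fragment of first-order logic [1], and the μ-calculus is that of monadic second-order logic [12]. The search for such a theorem for PDL goes back to van Benthem [2] and Hollenberg [10].

Carreiro [6] proved that PDL is the invariant fragment of weak chain logic. He also announced the result for FO(TC¹), but withdrew it because of a gap in the proof; see the notice in [5]. To my knowledge, the problem has remained open. The best known upper bound comes from the following theorem of Carreiro, Facchini, Venema and Zanasi.

**Fact 1** ([7, Theorem 1.1]). *Over all Kripke structures with one action, every bisimulation-invariant formula of weak monadic second-order logic (WMSO) is equivalent to a formula of the continuous μ-calculus $\mu_c\mathrm{ML}$.*

Since FO(TC¹) is contained in WMSO, its invariant fragment lies between PDL and the strictly stronger logic $\mu_c\mathrm{ML}$.

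Three other lines of work are relevant.

- Safety for bisimulation has been characterized for first-order logic [2], recently also in the finite [3], and for monadic second-order logic [10].
- Carreiro and Venema [8] identified a syntactic fragment of the μ-calculus equivalent to PDL. This does not decide whether a given formula is PDL-definable.
- Lutz and Sabellek [13] proved a decidable AC⁰/NL/PTime trichotomy for ontology-mediated queries in the description logic EL. Those queries have no negation.

### New results

**Theorem A.** *Over all Kripke structures, an FO(TC¹) formula $\varphi(x)$ is bisimulation invariant if and only if it is equivalent to a PDL formula.*

A formula $\varphi(x,y)$ is *safe* if every bisimulation also satisfies the back-and-forth conditions for the relation defined by $\varphi$.

**Theorem B.** *Over all Kripke structures, an FO(TC¹) formula $\varphi(x,y)$ is safe if and only if it is equivalent to a PDL program.*

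**Theorem C.** *For a formula $P$ of $\mu_c\mathrm{ML}$, the following are equivalent:*

1. *$P$ is equivalent to a PDL formula.*
2. *$P$ is definable in FO(TC) on finite structures.*

*These conditions are decidable. If they hold, evaluating $P$ on finite structures is in NL. Otherwise it is PTime-complete under logspace truth-table reductions.*

No complexity-theoretic assumption is used.

### The idea

Unravelling into trees does not suffice for Theorem A. On trees, a depth-first walk defines
$$\mu Y.\;p\lor(\langle a\rangle Y\land\langle b\rangle Y)$$
in FO(TC¹), although this property is not PDL-definable.

Our proof has a loose parallel in Wild and Schröder's characterization theorem for a modal description logic [17]. They use a distance in which one kind of move, changing the world, costs nothing. They then compare finite-depth unravellings and copies that share the free dimension.

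For PDL, the free move is *following a path*, and only *leaving the path* is charged. We cut finite unravellings into their branches and match each whole branch at the price of one level of PDL nesting. We then place differently labelled copies of these branches over one shared base.

Gaifman locality, used in [17], is unavailable for transitive closure. We replace it by an *exchange law* (Section 3). Section 4 shows that failure of this law implies hardness. Sections 5 and 6 show that the law implies PDL-definability.

## 2. Types

Until Section 7 there is one action, and all structures are finite. We use the decidability and finite model property of the μ-calculus [16].

Formulas of $\mu_c\mathrm{ML}$ are built with Boolean connectives, $\Diamond$, and fixpoints $\mu Y.\psi$, where $Y$ occurs in $\psi$ only under $\land$, $\lor$, $\Diamond$ and further such least fixpoints.

Fix such a formula $P$. We present it as a stratified program with $\ell$ unary predicates, including $P$ itself. The propositions form stratum 0. Each later stratum is the least solution of rules
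$$Y\leftarrow L_1\land\dots\land L_k\quad(k\ge0),\qquad\qquad Y\leftarrow\Diamond Y'.$$
A body uses predicates of the same or lower strata. An $L_i$ may also be the negation of a predicate of a strictly lower stratum. To obtain the program, make each block of nested least fixpoints one stratum, with a predicate for each subformula. Subformulas not involving the block's variables go into lower strata.

The *type* $\operatorname{tp}(v)$ is the set of predicates true at $v$. Let $Q$ be the set of types realized in finite structures. A *transition* is a pair $(q,G)$ such that some state of type $q$ has exactly $G$ as its set of successor types.

Write $q\to q'$ if, for every rule $Y\leftarrow\Diamond Y'$, $Y'\in q'$ implies $Y\in q$. For a transition $(q,G)$ we have $q\to g$ for all $g\in G$.

The depth-$d$ unravelling of $(M,v)$ is the tree of paths of length at most $d$ from $v$. A node *lies over* its last state. The unravelling is *deep* if $d\ge\ell|M|$.

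Given a labelling $\lambda:N\to Q$, call $s\in N$ *anchored* if some deep unravelling has an edge-preserving map into $N$ that sends the root to $s$ and each node over a state $w$ to a state labelled $\operatorname{tp}(w)$.

**Lemma 2.** *Suppose that $\lambda:N\to Q$ agrees with the propositions of $N$, and that $\lambda(s)\to\lambda(t)$ for every edge $(s,t)$. Suppose also that every state $s$ satisfies one of the following:*

- *$s$ is anchored;*
- *there is a transition $(\lambda(s),G)$ such that every $g\in G$ labels an anchored successor of $s$.*

*Then $\lambda=\operatorname{tp}$.*

*Proof.* Induct on the strata. The interpretation given by $\lambda$ is closed under the rules of the current stratum. For conjunctive rules this holds because labels are realized types, and for diamond rules it is the edge condition. Hence every true predicate of this stratum belongs to the label.

Conversely, let $Y\in\lambda(s)$ belong to this stratum. Suppose $s$ is anchored by $(M,v)$. Then $Y$ has a derivation at $v$ with at most $\ell|M|$ rule applications on each branch, treating lower strata as given. This derivation lifts to the deep unravelling and maps to a derivation at $s$.

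In the other case, take a state realizing $(\lambda(s),G)$ and a derivation of $Y$ there. Copy it to $s$, up to the first diamond rule on each branch. The remaining premises hold at anchored successors of $s$, by the previous case. ∎

The following consequence is a form of filtration; compare [15].

**Corollary 3.** *Types are preserved by (a) merging states of equal type, and (b) adding edges $(s,t)$ such that $s$ already has a successor of the same type as $t$.*

*Proof.* Label the new structure by the old types. The edge condition holds and every state is anchored. ∎

## 3. Contexts and the exchange law

A *context* over a finite set $X$ of variables is a finite structure whose states may also have variables as successors, together with a set of *roots*. Roots are always states, never variables. We use three operations.

- The sum $C+D$ is the disjoint union, with the roots of both.
- To substitute $D$ for $y$ in $C$, add a disjoint copy of $D$ and replace each successor $y$ by all roots of $D$. The roots remain those of $C$.
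- To *solve* a finite system $y_j=C_j$, take the disjoint union of the $C_j$ and replace each successor $y_j$ by all roots of $C_j$. Component $j$ of the solution is this graph with the roots of $C_j$.

Write $C\sim D$ if each root of either context is bisimilar to a root of the other, treating variables as sinks with distinct new labels. All three operations respect $\sim$, and $C+C\sim C$. Solving commutes, up to $\sim$, with substitution for the other variables.

Since roots are states, all systems are guarded. Thus **the solution satisfies its equations up to $\sim$, and is the only such tuple up to $\sim$** (Milner [14]).

An *environment* $E$ for $X$ is a finite structure whose states may have a special successor $\bullet$, together with sets $\theta(x)\subseteq E\cup\{\bullet\}$ for $x\in X$. To form the structure $E[C]$, take the disjoint union of $E$ and $C$, replace each $x$ by $\theta(x)$, and then replace $\bullet$ by the roots of $C$.

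Define two equivalences on contexts over $X$:

- $C\approx D$ if, for every $E$, each state of $E$ has the same truth value of $P$ in $E[C]$ and $E[D]$.
- $C\approx^*D$ if, for every $E$, each state of $E$ has the same type in both structures, and the roots of $C$ and $D$ realize the same set of types.

Clearly $\sim$ implies $\approx^*$, which implies $\approx$.

**Lemma 4.** *Both $\approx$ and $\approx^*$ have the following properties.*

*(a) Substituting equivalent contexts over $X$ for the additional variables of a context gives equivalent contexts over $X$.*

*(b) Environments with at most $4^\ell$ states suffice to test equivalence. In particular, the equivalence is decidable and has finite index for each $X$.*

*Proof.* (a) It suffices to change one argument of a context $K$ at a time. The states of $E$ and $K$ together form an environment $E'$ with $E[K(C)]=E'[C]$ for every $C$. The roots of $K$ are states of $E'$.

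(b) Suppose $E$ distinguishes $C$ from $D$. Merge states of $E$ that have the same type in $E[C]$ and also the same type in $E[D]$. By Corollary 3(a), the resulting environment still distinguishes them. ∎

Bars denote tuples indexed by a common finite set. Operations and equivalences on tuples are componentwise.

**Definition.** $P$ satisfies the *exchange law* if the following holds for every finite $X$, every tuple $\bar T$ of contexts over $X$, and every tuple $\bar K(\bar y,\bar z)$ of contexts over $X\cup\bar y\cup\bar z$. If
$$\bar K(\bar y,\bar z)\sim\bar K(\bar z,\bar y)\qquad\text{and}\qquad\bar K(\bar T,\bar T)\approx\bar T,$$
then the solution $\bar L$ of $\bar y=\bar K(\bar y,\bar T)$ satisfies $\bar L\approx\bar T$.

## 4. Failure of the law implies hardness

A *path system* consists of a finite set $V$, a set of axioms in $V$, and a set $\mathcal R\subseteq V^3$ of rules. The rule $(u,v,w)$ derives $u$ from $v$ and $w$. Derivability of a given element is PTime-complete under logspace reductions [9]. This problem is also the source of hardness in [13].

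**Lemma 5.** *Derivability is not definable in FO(TC) on finite path systems.*

Lower bounds of this kind go back to Immerman [11]. A self-contained proof is in the appendix.

**Proposition 6.** *If the exchange law fails, then $P$ is PTime-hard under logspace truth-table reductions and is not FO(TC)-definable on finite structures.*

*Proof.* Let $\bar T,\bar K,\bar L$ witness the failure. Put $\bar T^0=\bar T$ and $\bar T^{n+1}=\bar K(\bar T^n,\bar T^n)$. All these tuples are $\approx\bar T$. By finite index, two of them are $\approx^*$-equivalent. We therefore obtain $e\ge1$ and tuples $\bar U_i$, for $i\in\mathbb Z/e\mathbb Z$, such that
$$\bar U_i\approx\bar T,\qquad\bar K(\bar U_i,\bar U_i)\approx^*\bar U_{i+1}.$$

Take a path system and add all rules $(u,u,u)$, which does not affect derivability. Let $(\bar W_{u,i})$ be the solution of
$$\bar s_{u,i+1}=\sum_{(u,v,w)\in\mathcal R}\bar K(\bar s_{v,i},\bar s_{w,i})\quad\big[{}+\bar U_{i+1}\text{ if $u$ is an axiom}\big].\tag{1}$$

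**Claim.** *Every element of $V$ is derivable if and only if $\bar W_{u,i}\approx\bar T$ for all $u,i$.*

Suppose every element is derivable. For each $u$ choose a *principal* summand of (1). This is the axiom summand if $u$ is an axiom, and otherwise the summand for the last rule of a derivation of minimal height.

Let $W^-$ have the same states as the solution graph, but replace each $s$-variable only by the roots of its principal summand. For any summand of the equation for a component $s_{u,i,j}$, the graph $W^-$ with the roots of that summand is $\approx^*U_{i,j}$. For principal summands this follows by induction on derivation height and Lemma 4(a). One more application of that lemma gives it for all summands.

Fix $u,i,j$ and an environment $E$. Let $N=E[W_{u,i,j}]$. Let $N^-$ result from inserting $W^-$ into $E$, with the roots of the principal summand for $s_{u,i,j}$.

In $N^-$, the roots of any two summands of one equation realize the same set of types. To see this, regard $N^-$ itself as an environment without $\bullet$, interpreting $X$ as it is already interpreted in $N^-$. A new copy of $W^-$ inserted there is bisimilar, state by state, to the existing copy. The assertion now follows from $\approx^*$-equivalence of the two summands.

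Consequently, $N$ arises from $N^-$ by adding edges as in Corollary 3(b). The states of $E$ therefore have the same truth values of $P$ in $N$, $N^-$, $E[U_{i,j}]$ and $E[T_j]$. Thus $W_{u,i,j}\approx T_j$.

Conversely, suppose all $\bar W_{u,i}\approx\bar T$, but the set $D$ of underivable elements is nonempty. An element of $D$ is not an axiom, has at least one rule, and has a premise in $D$ in each of its rules. By symmetry of $\bar K$, we may take this to be the first premise.

Keep only the equations (1) with $u\in D$. Replace all second arguments of $\bar K$ by fresh variables, and call the solution $(\bar B_{u,i})$. By uniqueness of solutions, up to $\sim$:

- substituting the corresponding tuples $\bar W$ for the fresh variables turns $\bar B_{u,i}$ into $\bar W_{u,i}$;
- substituting $\bar T$ turns it into $\bar L$.

Lemma 4(a) gives $\bar L\approx\bar W_{u,i}\approx\bar T$, a contradiction. This proves the claim.

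An element $t$ is derivable exactly when all elements are derivable after adding the rules $(u,t,t)$ for $u\in V$. By the claim and Lemma 4(b), this can be tested by evaluating $P$ in the structures $E[W_{u,i,j}]$. Here $u$ ranges over $V$, while $E,i,j$ range over fixed finite sets.

These structures are computable in logarithmic space. They are also first-order interpretable in the path system, with parameters: their states are tuples from $V$ with tags from a fixed finite set. Since FO(TC) is closed under such interpretations, a definition of $P$ would contradict Lemma 5. ∎

## 5. Cutting trees into branches

A *tree context* has one root, and its states form a tree. Its states may also have variables as successors. A *branch* is a path of states from the root to a leaf.

Let $(T_j)_{j\in J}$ be a finite family of disjoint tree contexts over $X$. Suppose each non-root node $a$ is assigned an index $j(a)\in J$ such that the subtree at $a$ is $\approx T_{j(a)}$.

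For a nonempty ancestor-closed set $U$ of nodes of $T_j$, define $T_j\langle U\rangle$ as follows. Keep the nodes of $U$ with their successors in $X$, and replace each child $a\notin U$ by the variable $y_{j(a)}$.

**Lemma 7.** *Assume the exchange law. The solution $\bar F$ of*
$$y_j=\sum_{\beta\text{ a branch of }T_j}T_j\langle\beta\rangle\qquad(j\in J)\tag{2}$$
*satisfies $\bar F\approx\bar T$.*

*Proof.* A *broom* is either a branch, or a path from the root to a node together with the full subtrees at two or more children of that node. Each whole tree is a broom.

Consider systems $y_j=\sum_{U\in\mathcal U_j}T_j\langle U\rangle$, where $\mathcal U_j$ is a family of brooms covering $T_j$. Start with the whole trees, so that the solution is $\bar T$.

If some broom $U$ is not a branch, choose two of its full subtrees $D,D'$ as in the definition, rooted at $a,a'$. Replace $U$ by $U\setminus D$ and $U\setminus D'$. These are smaller brooms with union $U$. Repeating this step therefore terminates with (2), up to repeated summands. We show that each step keeps the solution $\approx\bar T$.

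Write the affected summand as $\Gamma(\bar y;D,D')$, and put $\alpha=j(a)$ and $\alpha'=j(a')$. Let $\operatorname{Sol}(C)$ denote the solution for $\bar y$ of the current system with this summand replaced by $C$. With fresh variables $\bar u,\bar z$, define
$$\bar K(\bar u,\bar z)=\operatorname{Sol}\big(\Gamma(\bar y;u_\alpha,z_{\alpha'})+\Gamma(\bar y;z_\alpha,u_{\alpha'})\big).$$
This tuple is symmetric in $\bar u,\bar z$. By Lemma 4(a) and the induction hypothesis,
$$\bar K(\bar T,\bar T)\sim\operatorname{Sol}\big(\Gamma(\bar y;T_\alpha,T_{\alpha'})\big)\approx\operatorname{Sol}\big(\Gamma(\bar y;D,D')\big)\approx\bar T.$$
The exchange law gives a tuple $\bar L\approx\bar T$ with $\bar L\sim\bar K(\bar L,\bar T)$. So $\bar L$ satisfies the equations defining $\bar K$ when both $\bar y$ and $\bar u$ are set to $\bar L$, and $\bar z$ to $\bar T$. By uniqueness of solutions and Lemma 4(a),
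$$\begin{aligned}\bar L&\sim\operatorname{Sol}\big(\Gamma(\bar y;y_\alpha,T_{\alpha'})+\Gamma(\bar y;T_\alpha,y_{\alpha'})\big)\\&\approx\operatorname{Sol}\big(\Gamma(\bar y;y_\alpha,D')+\Gamma(\bar y;D,y_{\alpha'})\big).\end{aligned}$$
The last tuple is the solution after the step. ∎

## 6. The law implies PDL-definability

**Proposition 8.** *If $P$ satisfies the exchange law, it is equivalent to a PDL formula.*

*Proof.* Throughout, $v$ ranges over the states of all finite structures.

**Step 1: types that PDL cannot separate.** Enumerate the PDL formulas. Let $S_n(v)\subseteq Q$ consist of the types of all states that agree with $v$ on the first $n$ formulas. Then
$$\operatorname{tp}(v)\in S_{n+1}(v)\subseteq S_n(v),$$
and each condition $S_n(v)=S$ is PDL-definable on finite structures.

The family of nonempty sets contained in some $S_n(v)$ decreases with $n$. Choose $n_0$ from which it is constant, and call its final value $\mathcal S$. (These are analogues of the pointlike sets of semigroup theory.) Put $S(v)=S_{n_0}(v)\in\mathcal S$. We have:

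$$\text{for all }S\in\mathcal S,\ p\in S\text{ and }n,\text{ some state }v\text{ of type }p\text{ has }S\subseteq S_n(v).\tag{3}$$

Indeed, choose $w$ with $S\subseteq S_n(w)$, and then a state of type $p$ agreeing with $w$ on the first $n$ formulas.

It suffices to prove that **all types in any one $S\in\mathcal S$ agree on $P$**. Then $P$ is equivalent on finite structures to a Boolean combination of the first $n_0$ formulas. By the finite model property, the equivalence holds on all structures.

**Step 2: unravellings.** Let $X=\{x_{S,p}:S\in\mathcal S,\ p\in S\}$. Define the tree context $T(v,d)$ by taking the depth-$d$ unravelling at $v$. Give every node over a state $w$ the additional successors $x_{S(c),\operatorname{tp}(c)}$, for all successors $c$ of $w$.

Writing $[C]$ for the $\approx$-class of $C$, put
$$J_n=\{(R,[T(v,d)]):\ \varnothing\ne R\subseteq S_n(v),\ d\ge0\}.$$
These sets are finite by Lemma 4(b), and they decrease with $n$. Choose $m\ge n_0$ from which they are constant, with value $J$.

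**Step 3: matching whole paths.** A transition $(q,G)$ *fits* a state $v$ if:

- $q$ contains exactly the propositions true at $v$;
- $G\cap S_m(c)\ne\varnothing$ for every successor $c$ of $v$;
- each $g\in G$ belongs to $S_m(c)$ for some successor $c$ of $v$.

This condition is PDL-definable. A *run from $q$* along a path $v_0\dots v_k$ is a sequence of transitions $(q_i,G_i)$ fitting $v_i$, with $q_0=q$ and $q_{i+1}\in G_i$ for $i<k$.

Let $Z_q$ say that every finite path from the current state has a run from $q$. This is also PDL-definable. To see this, label each state by the set of transitions fitting it. The words having no run form a regular language. Kleene's theorem gives a program $\pi$ with tests describing the corresponding paths, and $Z_q=[\pi]\bot$.

Every state of type $q$ satisfies $Z_q$, since the actual transitions form a run. Choose $m'\ge m$ such that all $Z_q$ are among the first $m'$ formulas. Then $q\in S_{m'}(v)$ implies $v\models Z_q$.

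For $j\in J$, write $R_j$ for its first component. Since $J=J_{m'}$, its second component has a representative $T_j=T(v,d)$ with $R_j\subseteq S_{m'}(v)$. Consequently:

$$\text{the path under any branch of }T_j\text{ has a run from every }q\in R_j.\tag{4}$$

If a non-root node $a$ of $T_j$ lies over $c$, its subtree has the form $T(c,d')$. Put
$$j(a)=(S_m(c),[T(c,d')])\in J.$$
Lemma 7 now gives contexts $F_j\approx T_j$.

For $S\in\mathcal S$ and $p\in S$, use (3) to choose $v$ of type $p$ with $S\subseteq S_m(v)$. Let $C_{S,p}=T(v,d)$, with $d$ large enough that the unravelling is deep. Put $j(S,p)=(S,[C_{S,p}])\in J$. Then
$$C_{S,p}\approx F_{j(S,p)}.\tag{5}$$

**Step 4: a structure with prescribed types.** We build a finite structure $\mathfrak A$. It contains one copy of each $C_{S,p}$.

For each $j\in J$, each branch $\beta=a_0\dots a_k$ of $T_j$ and each $q\in R_j$, it also contains *path states* $(j,\beta,q,i)$ for $0\le i\le k$. Let $v_0\dots v_k$ be the path under $\beta$. Using (4), fix a run $(q_i,G_i)$ from $q$ along it. Define
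$$Y_{j,q}=\{(j,\beta,q,0):\beta\text{ a branch of }T_j\},$$
$$H_{S,p}=\{\text{the root of }C_{S,p}\}\cup\bigcup_{r\in S}Y_{j(S,r),p}.$$

Inside the trees $C$, replace every variable $x_{S,p}$ by $H_{S,p}$. Give the path state $(j,\beta,q,i)$ the propositions of $v_i$ and the following successors:

- (i) $(j,\beta,q,i+1)$, if $i<k$;
- (ii) all of $H_{S(c),g}$, for each successor $c$ of $v_i$ and each $g\in G_i\cap S_m(c)$;
- (iii) all of $Y_{j(a),g}$, for each child $a\notin\beta$ of $a_i$, lying over $c$, and each $g\in G_i\cap S_m(c)$.

These sets are defined, because $R_{j(a)}=S_m(c)\subseteq S(c)$.

Label $(j,\beta,q,i)$ by $q_i$. Label each node of a tree $C$ by the type of the state under it. Every member of $Y_{j,g}$ or $H_{S,g}$ then has label $g$.

The successor labels of $(j,\beta,q,i)$ belong to $G_i$. By the third condition on fitting, clause (ii) supplies every element of $G_i$. Likewise, the successor labels of a tree node over $w$ are exactly the successor types of $w$.

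Thus at every state, the label and the set of successor labels form a transition. Moreover, each successor label is carried by a successor that is the root of some $C_{S,g}$, and these roots are anchored. By Lemma 2, the labels are the true types. In particular:

$$(j,\beta,q,0)\text{ has type }q\text{ in }\mathfrak A.\tag{6}$$

**Step 5: replacement.** Replace each $C_{S,p}$, one at a time, by a fresh copy of $F_{j(S,p)}$. Its roots take the place of the old root in $H_{S,p}$.

At each replacement, the rest of the structure is an environment, with the variables interpreted by the current sets $H$. By (5), the truth value of $P$ at every path state is preserved. Call the final structure $\mathfrak A'$.

**Step 6: the shared base.** The states of the solution graph of (2) are triples $(j,\beta,i)$. Let $Y_j$ be the set of triples $(j,\beta,0)$, that is, the roots of $F_j$. Form a structure $\mathfrak B$ from this graph by replacing each $x_{S,p}$ by
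$$H_S=\bigcup_{r\in S}Y_{j(S,r)}.$$
This set does not depend on $p$.

Define $\rho:\mathfrak A'\to\mathfrak B$ by forgetting $q$ in path states and sending the states in copies of the $F_j$ to their originals. It preserves propositions, maps $Y_{j,q}$ onto $Y_j$, and maps the final $H_{S,p}$ onto $H_S$.

The sets $G_i\cap S_m(c)$ in (ii) and (iii) are nonempty, by the second condition on fitting. Hence $\rho$ maps the successors of every state onto the successors of its image. Its graph is therefore a bisimulation.

Finally, let $p,p'\in S\in\mathcal S$. Put $j=j(S,p)$ and choose a branch $\beta$ of $T_j$. The states $(j,\beta,p,0)$ and $(j,\beta,p',0)$ have the same image under $\rho$, so they agree on $P$ in $\mathfrak A'$. By Step 5 they agree on $P$ in $\mathfrak A$. By (6), the types $p$ and $p'$ agree on $P$. ∎

## 7. Proofs of the theorems

Structures may now be infinite.

**Reduction to one action.** Given $\varphi$ with several actions, introduce propositions $t_a$. Obtain $\varphi^\flat$ by reading $R_a(x,y)$ as $R(x,y)\land t_a(y)$. This preserves bisimulation invariance and definability in each of our logics. Evaluation of $\varphi^\flat$ reduces in logarithmic space to evaluation of $\varphi$.

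Conversely, PDL-definability of $\varphi^\flat$ implies that of $\varphi$. Given $M$, let $M^\flat$ have states $(v,b)$, where $b$ is an action. The state $(v,b)$ satisfies the propositions of $v$ and $t_b$, and $(v,b)\to(w,a)$ exactly when $vR_aw$. By invariance, $\varphi$ holds at $v$ exactly when $\varphi^\flat$ holds at $(v,b)$.

By induction, every PDL formula on $M^\flat$ translates to a vector of PDL formulas on $M$ indexed by $b$, and every program to a matrix of programs. For iteration, use Kleene's construction of the star of a matrix.

It therefore suffices to prove Theorems A and C for one action.

**Proof of Theorem C.** Condition 1 implies condition 2 by the standard translation. Condition 2 implies the exchange law by Proposition 6. The law implies condition 1 by Proposition 8.

Every FO(TC) property is in NL, and every fixed μ-calculus formula can be evaluated in polynomial time. Proposition 6 thus gives the dichotomy.

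For decidability, run two searches in parallel. One enumerates PDL formulas and tests their equivalence to $P$. The other enumerates candidate counterexamples to the exchange law, which can be checked by Lemma 4(b). Exactly one search succeeds. ∎

**Proof of Theorem A.** PDL formulas are invariant and expressible in FO(TC¹).

For the converse, first note that FO(TC¹) is contained in WMSO. A state $v$ is reachable from $u$ by $\psi$-steps exactly when there is a finite set $Z\ni u,v$ with the following property: every subset of $Z$ that contains $u$ and is closed under $\psi$-steps within $Z$ contains $v$.

By Fact 1, an invariant FO(TC¹) formula is therefore equivalent to some $P\in\mu_c\mathrm{ML}$. This $P$ satisfies condition 2 of Theorem C, and hence condition 1. ∎

**Proof of Theorem B.** PDL programs are safe, by the usual induction. For the converse we follow the approach of [2, 10].

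Let $\varphi(x,y)$ be safe and let $t$ be a fresh proposition. The formula $\exists y(\varphi(x,y)\land t(y))$ is invariant. By Theorem A it is equivalent to a PDL formula $\psi$.

Let $\Phi$ be the Fischer–Ladner closure of $\psi$. The truth values of $\Phi$ at a state are determined by its propositions and, for each action $a$, by which members of $\Phi$ hold at some $a$-successor.

Consider an ω-unravelling, in which every child has infinitely many isomorphic siblings reached by the same action. Make $t$ true at a single node $v_k$, with path $v_0\dots v_k$ from the root. Then $\psi$ holds at $v_0$ exactly when $\varphi(v_0,v_k)$ holds.

All subtrees off the path are $t$-free, and each child on the path has a $t$-free twin. So the contribution of the off-path children of $v_i$ is determined by the formulas $\langle a\rangle\chi[\bot/t]$ at $v_i$, for $\chi\in\Phi$.

A finite automaton can therefore compute the truth values of $\Phi$ backwards along the path, reading only actions and $t$-free PDL tests. Regular languages are closed under reversal. Kleene's theorem thus gives a $t$-free program $\pi$ that agrees with $\varphi$ on all pairs $(v_0,v_k)$ in ω-unravellings.

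The projection from an ω-unravelling to the original structure is a functional bisimulation. Both $\varphi$ and $\pi$ are safe, so they agree on the original structure too. ∎

**Scope.** Theorem A requires invariance over all structures. On finite structures, "there is an infinite path" is invariant and FO(TC¹)-definable. It is not definable there in $\mu_c\mathrm{ML}$, since Corollary 3(b) allows a back edge to be added to a sufficiently long finite path. Also, Theorem C does not decide PDL-definability for the full μ-calculus.

## Appendix: proof of Lemma 5

Fix $r\ge1$ and put $h=r^3+1$. Choose a prime field $\mathbb F$ with $h<|\mathbb F|\le2h$. A *gate* is a pair $(i,j)$ of nonnegative integers with *level* $i+j\le h$. Associate with it the polynomial $f_{i,j}=\xi^i(1-\xi)^j\in\mathbb F[\xi]$. Then
$$f_{i,j}=f_{i+1,j}+f_{i,j+1}\qquad(i+j<h).\tag{7}$$

**Claim.** *If the polynomials of $k+1$ gates form a minimal linearly dependent set, their levels differ by at most $k^2$.*

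We use a standard Wronskian argument, as in [4]. Any $k$ of the polynomials form a basis of the same space. Their Wronskians are thus nonzero scalar multiples of one polynomial $\Delta$.

The space has a basis of monic polynomials with distinct degrees, all below $|\mathbb F|$. The leading coefficient of its Wronskian is the Vandermonde determinant of these degrees. Hence $\Delta\ne0$.

Let $\Lambda$ be the sum of the $k+1$ levels, and let $l_{\max}$ and $l_{\min}$ be the largest and smallest. Omitting a gate of largest level gives $\deg\Delta\le\Lambda-l_{\max}$. Now omit a gate of smallest level. Each differentiation lowers the multiplicity of a zero by at most one. So the multiplicities of $0$ and $1$ as zeros of $\Delta$ sum to at least $\Lambda-l_{\min}-2\binom k2$. The claim follows.

Define a path system whose elements are pairs $(g,a)$, with $g$ a gate and $a\in\mathbb F$. Its axioms are the pairs $(g,0)$ at level $h$. Its rules derive $((i,j),a+b)$ from $((i+1,j),a)$ and $((i,j+1),b)$. Exactly the pairs $(g,0)$ are derivable, and the system has $O(r^9)$ elements.

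We show that Duplicator wins the $r$-round Ehrenfeucht–Fraïssé game on two copies of this system, with distinguished elements $((0,0),0)$ and $((0,0),1)$. She matches $(g,a)$ in the first copy with $(g,a+\delta(g))$ in the second. Initially $\delta$ is defined only at $(0,0)$, with value $1$. After $t$ rounds it is defined on at most $t+1$ gates, and she maintains two conditions:

- $f_g\mapsto\delta(g)$ extends to a linear functional;
- $\delta(g)=0$ whenever the level of $g$ exceeds $tr^2$.

When a new gate $g$ is played in round $t+1$, set $\delta(g)=0$ if $f_g$ is outside the span of the earlier polynomials. Otherwise use the value forced by linearity. In that case $g$ lies in a minimal dependent set with at most $r$ earlier gates. If its level exceeds $(t+1)r^2$, the claim puts all those gates above level $tr^2$, so the forced value is $0$. Both conditions are maintained.

The matching preserves equality. It preserves rules in both directions by (7), and axioms because $h>r^3$. So Duplicator wins.

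On structures of size $n$, repeated squaring turns any fixed FO(TC) formula into a first-order formula of quantifier rank $O(\log n)$. Here that rank is $O(\log r)$, which is less than $r$ for large $r$. No FO(TC) formula can therefore define derivability. ∎
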